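\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}

\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\def\KK{\boldsymbol{K}}
\def\FF{\boldsymbol{F}}
\def\kk{\boldsymbol{k}}
\def\F{{\mathbb F}}
\def\bP{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\mo{{\mathfrak o}}
\def\mm{{\mathfrak m}}
\newcommand{\Ker}{{\rm Ker}}

\begin{document}

\title[Algebraic dependence and valuations]{Algebraic dependence and valuations: a~short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Bogomolov, Rovinsky, and Tschinkel
on multiplicative homomorphisms that preserve algebraic dependence,
and remove its technical assumption (AD).
\end{abstract}

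\maketitle

\section*{Introduction}

In this note we reprove and strengthen the main theorem of \cite{BRT},
a ``rational'' form of the birational section conjecture.
The conjecture asks whether a splitting of the Galois groups attached to
a fibration comes from a rational section. By Kummer theory, a splitting
is dual to a homomorphism between the completed multiplicative groups
of the two function fields. In the rational form, introduced in \cite{GTPG},
one is given a homomorphism between the multiplicative groups themselves,
compatible with algebraic dependence. The task is to find a valuation,
whose center is the candidate for the section.

We fix notation. Let $K$ be a field, $k$ its prime subfield, and
$\tilde{k}\subset K$ any subfield. Let $L$ be another field and
$\tilde{l}\subset L$ a subfield which is algebraically closed in $L$.
For $x_1,x_2\in K^\times/k^\times$, the relation $x_1\sim_{\tilde{k}}x_2$ means that
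their lifts generate a field of transcendence degree at most one over $\tilde{k}$.
The relation $\sim_{\tilde{l}}$ on $L^\times/\tilde{l}^\times$ is defined in the same way.
A homomorphism
$$
\psi: K^\times/k^\times\to L^\times/\tilde{l}^\times
$$
{\em preserves algebraic dependence} if $\psi(x_1)\sim_{\tilde{l}}\psi(x_2)$
whenever $x_1\sim_{\tilde{k}}x_2$.
For a valuation $\nu$ of $K$, we denote its ring, maximal ideal, and residue field by
$\mo_{\nu}$, $\mm_{\nu}$, and $\KK_{\nu}$. We put $\mo_{k,\nu}:=\mo_{\nu}\cap k$
and write $\kk_{\nu}$ for its image in $\KK_{\nu}$.

\begin{thm}
\label{thm:main}
Suppose that $\psi$ preserves algebraic dependence and that its image contains
elements $y_1\not\sim_{\tilde{l}}y_2$. Then at least one of the following holds.
\begin{itemize}
\item[(P)]
For some subfield $F\subset K$, the map $\psi$ factors as
$$
K^\times/k^\times\twoheadrightarrow K^\times/F^\times
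\hookrightarrow L^\times/\tilde{l}^\times.
$$
\item[(V)]
For some nontrivial valuation $\nu$ of $K$, the map $\psi$ is trivial on
$1+\mm_{\nu}$, and its restriction to the units factors as
$$
\mo_{\nu}^\times/\mo_{k,\nu}^\times\twoheadrightarrow
\KK_{\nu}^\times/\kk_{\nu}^\times\to E^\times/\tilde{l}^\times
\subset L^\times/\tilde{l}^\times,
$$
where $E\subset L$ is a field of transcendence degree one over $\tilde{l}$.
\item[(VP)]
For some nontrivial valuation $\nu$ of $K$ and some subfield
$\FF_{\nu}\subseteq\KK_{\nu}$, the map $\psi$ is trivial on $1+\mm_{\nu}$,
and its restriction to the units factors as
$$
\mo_{\nu}^\times/\mo_{k,\nu}^\times\twoheadrightarrow
\KK_{\nu}^\times/\FF_{\nu}^\times\hookrightarrow L^\times/\tilde{l}^\times.
$$
\end{itemize}
\end{thm}

This contains \cite[Theorem 2]{BRT} and is stronger in two respects.
First, that theorem has a further hypothesis (AD), which can fail in
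characteristic zero (see Remark~\ref{rema:AD}). Second, its statement includes
neither the field $E$ in (V) nor the injectivity in (P) and (VP).
Injectivity is what prevents (P) from holding trivially, with $F=k$.

Function fields over $\bar{\F}_p$ were treated earlier, in \cite{GTPG}.
Both papers regard $K^\times/k^\times$ as a projective space and classify the
restrictions of $\psi$ to planes. The proof in \cite{BRT} uses
the coloring theorem of Hales and Straus \cite{HS}, the theory of flag maps
\cite{CommElts}, a study of $\Z_{(p)}$-lattices, and a comparison of seven types of lines.
We use none of these. The only result we quote is Chevalley's extension theorem,
and the argument does not depend on the characteristic.

Our approach is to construct an ideal and let Chevalley's theorem supply the valuation.
Let $T\subset K^\times$ be the preimage of $\Ker(\psi)$, and let $R\subseteq K$
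be the subring generated by the elements
$$
\frac{1}{1-u},\qquad u\in K^\times\setminus T.
$$
A valuation satisfies $1+\mm_{\nu}\subseteq T$ exactly when $R\subseteq\mo_{\nu}$.
To get a nontrivial one, we need a nonzero proper ideal of $R$.
Call $x\in K^\times\setminus T$ {\em small} if $1-x\in T$, and consider the products
of two small elements whose images under $\psi$ are algebraically independent.
We show in Section~\ref{sect:small} that the sums of such products form a proper
ideal of $R$. In Section~\ref{sect:proof} we check that any valuation which is
nonnegative on $R$ and positive on this ideal yields Theorem~\ref{thm:main}.

Some of the ingredients come from earlier work. The subgroups $H_x$ of
Section~\ref{sect:fields} appear in \cite[Lemma 12]{GTPG}, and Lemma~\ref{lemm:key}
is a computation in a plane of the kind studied in \cite[Lemma 13]{GTPG}.
Up to sign, small elements and the condition $1-xy\in T$ on their products
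are taken from the theory of rigid elements of Ware \cite{Ware} and
Arason, Elman, and Jacob \cite{AEJ}. That theory assumes that $1\pm x\in T\cup xT$
for all $x$ outside a given subgroup, which we do not know here.
Describing a class of valuations by a subring with explicit generators is a
classical device, used for instance by Kochen \cite{Kochen}.

\section{Fields and dependence classes}
\label{sect:fields}

We will need Chevalley's theorem in the following form.

\begin{prop}[{\cite[Theorem 3.1.1]{EP}}]
\label{prop:chevalley}
Let $R$ be a subring of a field $K$ and $\mathfrak p\subset R$ a prime ideal.
Then $K$ has a valuation $\nu$, possibly trivial, with
$R\subseteq\mo_{\nu}$ and $\mm_{\nu}\cap R=\mathfrak p$.
\end{prop}

Let $\psi$ be as in Theorem~\ref{thm:main}. We regard it as a homomorphism on
$K^\times$, with kernel $T$. Then $k^\times\subseteq T$, and in particular $-1\in T$.

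Let $x\in K^\times\setminus T$, and let $f\in L^\times$ be a lift of $\psi(x)$.
Since $f\notin\tilde{l}$, it is transcendental over $\tilde{l}$.
Let $E_x$ be the algebraic closure of $\tilde{l}(f)$ in $L$, and put
$$
H_x:=\psi^{-1}(E_x^\times/\tilde{l}^\times)
=\{y\in K^\times \mid \psi(y)\sim_{\tilde{l}}\psi(x)\}.
$$

\begin{lemm}
\label{lemm:H}
Let $x\in K^\times\setminus T$ and $y\in K^\times$.
\begin{enumerate}
\item $H_x$ is a subgroup of $K^\times$ containing $T$, $x$, and $1-x$.
\item If $y\in H_x\setminus T$, then $H_y=H_x$.
\item If $y\notin H_x$, then $y\notin T$, $H_x\cap H_y=T$, and $x\notin H_y$.
\end{enumerate}
\end{lemm}

\begin{proof}
We have $1-x\in H_x$ because $1-x\sim_{\tilde{k}}x$; the rest of (1) is clear.
In (2), the extension $E_y\subseteq E_x$ is algebraic and $E_y$ is algebraically
closed in $L$, so $E_y=E_x$. In (3), an element $z\in(H_x\cap H_y)\setminus T$
would give $H_x=H_z=H_y\ni y$, by (2). In particular, $x$ is not such an element.
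\end{proof}

In the situation of (3) we say that $x$ and $y$ are {\em independent}.
This relation is symmetric. We will use Lemma~\ref{lemm:H} without further reference.

For $u\in K^\times\setminus T$, put
$$
q_u:=\frac{1}{1-u}\in H_u,
$$
and let $R\subseteq K$ be the subring generated by all $q_u$.

\section{Small elements}
\label{sect:small}

\begin{defn}
Let
$$
M:=\{x\in K^\times\setminus T \mid 1-x\in T\}
$$
be the set of small elements, and put
$$
D:=\{xy \mid x,y\in M \text{ are independent}\}.
$$
Let $I$ be the set of finite sums of elements of $D$, including the empty sum $0$.
\end{defn}

\begin{lemm}
\label{lemm:key}
If $u\in K^\times\setminus T$ and $x\in M\setminus H_u$, then $q_ux\in M$.
\end{lemm}

\begin{proof}
Since $q_ux\notin H_u$, we have $q_ux\notin T$ and $H_{q_ux}\cap H_u=T$.
Since $1-x\in T$, the element $u':=u/(1-x)$ lies in $H_u\setminus T$,
so $1-u'\in H_{u'}=H_u$. In the identity
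$$
1-q_ux=q_u\,(1-x)\,(1-u'),
$$
the left side lies in $H_{q_ux}$ and the right side in $H_u$. Hence $1-q_ux\in T$.
\end{proof}

\begin{lemm}
\label{lemm:D}
We have
\begin{enumerate}
\item $D\subseteq M\subseteq R$;
\item $-D=D$;
\item $q_uD\subseteq D\cup T$, for all $u\in K^\times\setminus T$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Every $x\in M$ equals $q_u$, for $u:=(x-1)/x\in H_x\setminus T$.
Thus $x\in R$. If $y\in M$ is independent of $x$, then $y\notin H_x=H_u$,
and $xy\in M$ by Lemma~\ref{lemm:key}.

(2) Let $x,y\in M$ be independent, and put $x':=x/(x-1)\in H_x\setminus T$.
Then $q_{x'}=1-x\in T$, so $x'\in M$. The element $y':=q_{x'}y$ lies in $M$,
by Lemma~\ref{lemm:key}, and lies outside $H_{x'}=H_x$. Hence $-xy=x'y'\in D$.

(3) Let $d=xy$, with $x,y\in M$ independent, and suppose that $q_ud\notin T$.
We can name the two factors so that
$$
x\notin H_u\quad\text{and}\quad q_ud\notin H_y.
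$$
Indeed, if one of them lies in $H_u$, call it $y$. Then $H_y=H_u$
contains $q_uy$ but not $x$, and both conditions hold.
If neither lies in $H_u$, use that $q_ud\notin T=H_x\cap H_y$.

The first condition gives $q_ux\in M$, by Lemma~\ref{lemm:key}.
The second gives $q_ux\notin H_y$. Hence $q_ud=(q_ux)\,y\in D$.
\end{proof}

\begin{prop}
\label{prop:ideal}
The set $I$ is a proper ideal of $R$.
\end{prop}

\begin{proof}
By parts (1) and (2) of Lemma~\ref{lemm:D}, $I$ is an additive subgroup of $R$.
To see that it is an ideal, it suffices to show that $q_ud\in I$, for all
$u\in K^\times\setminus T$ and $d\in D$. If $q_ud\notin T$, this follows from
Lemma~\ref{lemm:D}(3). If $q_ud\in T$, we use
$$
q_{1/u}=-u\,q_u=1-q_u.
$$
The first equality shows that $q_{1/u}d\notin T$, so that $q_{1/u}d\in D$.
Therefore
$$
q_ud=d-q_{1/u}d\in I.
$$

Since $0\notin T$, properness will follow once we show that
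$$
1-d_1-\dots-d_n\in T,\quad\text{for all } d_1,\dots,d_n\in D.
$$
We use induction on $n$, the case $n=0$ being clear.
As $d_n\in M$, the element $q:=q_{d_n}$ is defined and lies in $T$.
Thus $qd_i\notin T$, and $qd_i\in D$ by Lemma~\ref{lemm:D}(3). By induction,
$$
1-d_1-\dots-d_n=(1-d_n)(1-qd_1-\dots-qd_{n-1})
$$
is a product of two elements of $T$.
\end{proof}

\section{Proof of the main theorem}
\label{sect:proof}

By Proposition~\ref{prop:ideal}, $I$ is contained in a prime ideal of $R$.
Proposition~\ref{prop:chevalley} gives a valuation $\nu$ of $K$, possibly trivial, with
$$
R\subseteq\mo_{\nu}\quad\text{and}\quad D\subseteq\mm_{\nu}.
$$
If some $u\in 1+\mm_{\nu}$ were not in $T$, then $1-u\in\mm_{\nu}$ would have
the inverse $q_u\in\mo_{\nu}$. Hence $1+\mm_{\nu}\subseteq T$, and the restriction
of $\psi$ to $\mo_{\nu}^\times$ descends to a homomorphism
$$
\psi_{\nu}:\KK_{\nu}^\times\to L^\times/\tilde{l}^\times.
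$$
It is trivial on $\kk_{\nu}^\times$, because $k^\times\subseteq T$.
There are two cases.

\medskip

\noindent
{\em Case 1: no unit is small.}
We claim that $\FF_{\nu}:=\Ker(\psi_{\nu})\cup\{0\}$ is a subfield of $\KK_{\nu}$.
Let $a\in\FF_{\nu}\setminus\{0,1\}$, and lift it to $t\in\mo_{\nu}^\times$.
Then $t\in T$. The element $1-t$ is a unit, hence is not small, and so $1-t\in T$.
Thus $\FF_{\nu}$ is stable under $a\mapsto 1-a$.
Since $\Ker(\psi_{\nu})$ is a group containing $-1$, and $b-a=b(1-a/b)$ for $b\neq 0$,
the claim follows.

Consequently, $\psi_{\nu}$ induces an embedding
$\KK_{\nu}^\times/\FF_{\nu}^\times\hookrightarrow L^\times/\tilde{l}^\times$.
This is (P) if $\nu$ is trivial, and (VP) otherwise.

\medskip

\noindent
{\em Case 2: some unit $x$ is small.}
We claim that $\mo_{\nu}^\times\subseteq H_x$.
Suppose that $z\in\mo_{\nu}^\times\setminus H_x$. Since
$$
\frac{1-z}{1-z^{-1}}=-z\notin T,
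$$
we may assume, replacing $z$ by $z^{-1}$ if necessary, that $u:=1-z^{-1}\notin T$.
Then $z=q_u$ and $x\notin H_z=H_u$, so $zx\in M$ by Lemma~\ref{lemm:key}.
Moreover, $zx\notin H_x$. Hence the unit $(zx)\,x$ lies in $D\subseteq\mm_{\nu}$,
a contradiction.

Thus $\psi_{\nu}$ takes values in $E_x^\times/\tilde{l}^\times$.
The image of $\psi$ contains $y_1\not\sim_{\tilde{l}}y_2$, so $H_x\neq K^\times$,
and $\nu$ is nontrivial. This is (V), with $E=E_x$.
Theorem~\ref{thm:main} is proved. \qed

\begin{rema}
We used the preservation of algebraic dependence only for the pairs $(x,1-x)$,
in Lemma~\ref{lemm:H}(1).
\end{rema}

\begin{rema}
\label{rema:AD}
Let $k=\Q$, and consider the lines through $1$ in $K^\times/k^\times$ on which $\psi$
is a reduction map $\bP^1(\Q)\to\bP^1(\F_p)$ followed by an injection.
Assumption (AD) of \cite{BRT} requires all values of $\psi$ on these lines
to be pairwise algebraically dependent.

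This excludes reduction modulo $p$ itself. Take
$$
K=\Q(s,t),\quad \tilde{k}=\Q,\quad L=\F_p(s,t),\quad \tilde{l}=\F_p.
$$
Let $\nu$ be the Gauss extension of the $p$-adic valuation, and let
$\psi(p^nw)$ be the class of the residue of $w$, for $n\in\Z$ and $w\in\mo_{\nu}^\times$.
An algebraic relation between two units can be scaled to have coprime integer
coefficients and then reduced, so $\psi$ preserves algebraic dependence.
The lines joining $1$ to $s$ and to $t$ violate (AD).
Theorem~\ref{thm:main} does apply, and $\psi$ is of type (VP), with $\FF_{\nu}=\F_p$.
\end{rema}

\end{document}
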